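\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Injectivity of the Double Fibration Transform \\
by a Continuous Choice of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\m}{\medskip\noindent}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[equation]{Remark}
\newtheorem*{defn}{Definition}

\begin{document}

\maketitle

\begin{abstract}
Let $D$ be an open orbit of a real form $G_0$ of a complex semisimple
group $G$ on a flag manifold $Z=G/Q$, let $C_0\subset D$ be the base
cycle, of dimension $q$, and let ${\cal M}_D$ be the cycle space.
Huckleberry and Wolf proved that the double fibration transform
${\cal P}:H^q(D;{\cal O}(\mathbb E))\to H^0({\cal M}_D;{\cal O}(\mathbb E'))$
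is injective for sufficiently negative homogeneous bundles $\mathbb E$.
We give a short proof, based on choosing a $G_0$--translate of $C_0$
through each point of $D$ in a continuous way. It uses no Schubert
intersection theory and no global information about ${\cal M}_D$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex semisimple Lie group, $G_0$ a connected
real form, and $D$ a flag domain, that is, an open $G_0$--orbit in a
flag manifold $Z=G/Q$. Fix a maximal compact subgroup $K_0$ of $G_0$.
Exactly one $K_0$--orbit in $D$ is a complex submanifold \cite{W}. It
is called the base cycle $C_0$, and we write $q=\dim_{\mathbb C}C_0$.
The cycle space ${\cal M}_D$ is the connected component of $C_0$ in
$\{gC_0: g\in G,\ gC_0\subset D\}$. It is linked to $D$ by
\begin{equation}\label{flag-fibration}
D\ \xleftarrow{\ \mu\ }\
\mathfrak X_D=\{(z,C)\in D\times{\cal M}_D: z\in C\}
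\ \xrightarrow{\ \nu\ }\ {\cal M}_D .
\end{equation}
Given a holomorphic vector bundle $\mathbb E\to D$, the double fibration
transform ${\cal P}$ restricts a class in $H^q(D;{\cal O}(\mathbb E))$ to
all of the cycles. The theorem of Huckleberry and Wolf \cite{HW2} says
that ${\cal P}$ is injective if $\mathbb E$ is $G_0$--homogeneous and
sufficiently negative, in the sense that
\begin{equation}\label{negative}
H^p(C;\Omega^r_\mu(\mathbb E)|_C)=0
\quad\text{for } p<q,\ r\geq 1,\ C\in{\cal M}_D .
\end{equation}
Here $\Omega^r_\mu(\mathbb E)$ is the sheaf of holomorphic $r$--forms
along the fibers of $\mu$ with values in $\mu^*\mathbb E$.

\m
Their proof verifies a criterion of Wolf and Zierau \cite{WZ}. That
criterion requires ${\cal M}_D$ to be Stein and, for the sake of
Buchdahl's theorem \cite{Bu}, requires the fiber $F$ of $\mu$ to be
connected and acyclic below degree $q$. The determination of the cycle
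spaces in \cite{HW1} and \cite{FH} shows that ${\cal M}_D$ is Stein and
contractible, and the theory of Schubert slices transfers
contractibility to $F$. The later accounts \cite{FHW} and \cite{EW} rest
on the same properties of ${\cal M}_D$ and $F$.

\m
In this note we show that these properties can be dispensed with.
Pull--back of sheaf cohomology along a continuous map is injective as soon
as the map has a continuous section, whatever its fibers may be. A section
of $\mu$ is a choice of one cycle through each point of $D$, and it turns
out that the choice can be made within the single orbit $S=G_0.C_0$.
Thus only a neighborhood of $S$ in ${\cal M}_D$ matters. Since $S$ is a
product of bounded symmetric domains and totally real submanifolds, it
has a Stein neighborhood for general reasons.

\m
For example, let $G_0=SL_3(\mathbb R)$ and
$D=\mathbb P_2(\mathbb C)\setminus\mathbb P_2(\mathbb R)$, so that $C_0$
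is the conic $\sum z_j^2=0$. Write $z\in D$ as $[x+iy]$ with
$x,y\in\mathbb R^3$ and $|x\times y|=1$. The matrix $g$ with columns
$x,\,y,\,x\times y$ belongs to $G_0$ and carries $[1:i:0]\in C_0$ to $z$.
Another choice of $x$ and $y$ multiplies $g$ on the right by a rotation.
Hence $z\mapsto(z,gC_0)$ is a well defined continuous section of $\mu$.

\m
The ingredients have precedents. The use of the relative de Rham complex
is the standard one of \cite{BE} and \cite{WZ}. For orbits whose isotropy
group is the centralizer of a torus, restriction to the cycles
parameterized by $G_0/K_0$ is the ``real'' Penrose transform, which goes
back to Schmid \cite{S}; see also \cite{BKZ} and \cite{Wo}. The group
theory behind our section is that behind Wolf's retraction of $D$ onto
$C_0$ \cite{W}. Pulling back by a smooth section in order to return to
Dolbeault cohomology is an idea of Gindikin. It is used by Bailey,
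Eastwood and Gindikin \cite[\S 4]{BEG} to make explicit an isomorphism
which they obtain from contractibility of fibers. Our point is that a
section with values over $S$ replaces both the contractibility of $F$ and
the Stein property of ${\cal M}_D$, for every flag domain.

\m
In \S 2 we define the transform and prove a criterion for its
injectivity. The section is constructed in \S 3. In \S 4 we find the
Stein neighborhood and deduce the theorem. The results that we quote are
classical facts about Lie groups and complex manifolds, and are stated
where they are used.

\section{The Transform and a Criterion for Injectivity}

To begin with, let $D$, $\mathfrak X$ and ${\cal M}$ be any complex
manifolds, $\mu:\mathfrak X\to D$ a holomorphic submersion, and
$\nu:\mathfrak X\to{\cal M}$ a holomorphic fiber bundle with compact
fibers. Let $\mathbb E\to D$ be a holomorphic vector bundle, write
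${\cal E}={\cal O}(\mathbb E)$, and fix $q\geq 0$.

\m
{\bf Pull--back.}
Let $\mu^{-1}{\cal E}$ be the topological inverse image of ${\cal E}$. It
is the subsheaf of $\mu^*{\cal E}={\cal O}(\mu^*\mathbb E)$ consisting of
the sections that are locally constant along the fibers of $\mu$. Put
$\Omega^r_\mu(\mathbb E)=
\Lambda^r(\Omega^1_{\mathfrak X}/\mu^*\Omega^1_D)\otimes\mu^*{\cal E}$.
Differentiation along the fibers gives the relative de Rham sequence
\begin{equation}\label{deRham}
0\to\mu^{-1}{\cal E}\to\mu^*{\cal E}=\Omega^0_\mu(\mathbb E)
\xrightarrow{d_\mu}\Omega^1_\mu(\mathbb E)
\xrightarrow{d_\mu}\Omega^2_\mu(\mathbb E)\to\cdots .
\end{equation}
It is exact by the holomorphic Poincar\'e lemma with parameters. This is
a local statement, which involves no condition on the fibers.

\m
{\bf Push--down.}
Let ${\cal F}$ be a locally free analytic sheaf of finite rank on
$\mathfrak X$. By Grauert's direct image theorems \cite[Chapter 10]{GR},
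${\cal R}^p\nu_*{\cal F}$ is coherent, and over any open set on which the
spaces $H^p(C;{\cal F}|_C)$, $C=\nu^{-1}(m)$, have constant dimension it
is the sheaf of sections of a vector bundle with these spaces as fibers.
If $W\subset{\cal M}$ is a Stein open set, then Cartan's Theorem B and
the Leray spectral sequence show that the natural map
\begin{equation}\label{leray}
H^p(\nu^{-1}(W);{\cal F})\longrightarrow H^0(W;{\cal R}^p\nu_*{\cal F})
\end{equation}
is an isomorphism. In particular, the left side is zero if
$H^p(C;{\cal F}|_C)=0$ for all fibers $C$ over $W$.

\begin{defn}
The {\em double fibration transform} ${\cal P}$ is the composite of the
natural maps
\begin{equation*}
H^q(D;{\cal E})\to H^q(\mathfrak X;\mu^{-1}{\cal E})
\to H^q(\mathfrak X;\mu^*{\cal E})
\to H^0({\cal M};{\cal R}^q\nu_*\mu^*{\cal E}).
\end{equation*}
\end{defn}

\begin{prop}\label{criterion}
Let $W\subset{\cal M}$ be a Stein open set. Assume that
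\begin{enumerate}
\item[\rm (a)] there is a continuous map $\sigma:D\to\nu^{-1}(W)$ with
$\mu\circ\sigma={\rm id}_D$, and
\item[\rm (b)] $H^{q-r}(C;\Omega^r_\mu(\mathbb E)|_C)=0$ for
$1\leq r\leq q$ and every fiber $C$ of $\nu$ over $W$.
\end{enumerate}
Then ${\cal P}$ is injective.
\end{prop}

\begin{proof}
Put $X=\nu^{-1}(W)$. By naturality, $c\mapsto{\cal P}(c)|_W$ is the
composite
\begin{equation*}
H^q(D;{\cal E})\xrightarrow{\ \alpha\ }H^q(X;\mu^{-1}{\cal E})
\xrightarrow{\ \beta\ }H^q(X;\mu^*{\cal E})
\xrightarrow{\ \cong\ }H^0(W;{\cal R}^q\nu_*\mu^*{\cal E}),
\end{equation*}
where the last map is (\ref{leray}). It is enough to show that $\alpha$
and $\beta$ are injective.

Sheaf cohomology is functorial for continuous maps, and
$\sigma^{-1}\mu^{-1}{\cal E}={\cal E}$. Thus $\sigma$ induces a map
$H^q(X;\mu^{-1}{\cal E})\to H^q(D;{\cal E})$, and this is a left inverse
of $\alpha$ because $\mu\circ\sigma={\rm id}_D$.

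Let ${\cal Z}^r\subset\Omega^r_\mu(\mathbb E)$ be the kernel of $d_\mu$,
so that ${\cal Z}^0=\mu^{-1}{\cal E}$. From (\ref{deRham}) we have short
exact sequences
$0\to{\cal Z}^r\to\Omega^r_\mu(\mathbb E)\to{\cal Z}^{r+1}\to 0$, and
hence exact sequences
\begin{equation*}
H^{q-r-1}(X;{\cal Z}^{r+1})\to H^{q-r}(X;{\cal Z}^r)
\to H^{q-r}(X;\Omega^r_\mu(\mathbb E)),\qquad 0\leq r\leq q .
\end{equation*}
For $r\geq 1$ the right term vanishes, by (b) and (\ref{leray}). For
$r=q$ the left term vanishes, its degree being negative. Descending
induction gives $H^{q-r}(X;{\cal Z}^r)=0$ for $r=q,\dots,1$. The sequence
for $r=0$ now says that $\beta$ is injective.
\end{proof}

\noindent
{\bf Flag domain case.}
We return to the notation of \S 1. The stabilizer $J$ of $C_0$ in $G$ is a
closed complex subgroup containing $K_0$, and therefore containing its
complexification $K$. The cycle space ${\cal M}_D$ is open in
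${\cal M}_Z=G.C_0=G/J$. Since $J$ is transitive on $C_0$, the group $G$ is
transitive on $\{(z,C)\in Z\times{\cal M}_Z:z\in C\}$, which is thus a
holomorphic fiber bundle over both $Z$ and ${\cal M}_Z$. Its part over
${\cal M}_D$ is $\mathfrak X_D$. So the above applies to
(\ref{flag-fibration}), and the fiber of $\nu$ over a cycle $C$ is
identified with $C$ itself.

\m
If $\mathbb E$ is $G_0$--homogeneous, the target of ${\cal P}$ takes its
familiar form. The action of $\mathfrak g_0$ on $\mathbb E$ by fiberwise
linear holomorphic vector fields extends complex linearly to
$\mathfrak g$. As a cycle $C\subset D$ is compact, the flow of any
sufficiently small $\xi\in\mathfrak g$ identifies $\mathbb E|_C$ with
$\mathbb E|_{\exp(\xi)C}$. Thus $\dim H^q(C;{\cal O}(\mathbb E|_C))$ is
locally constant on ${\cal M}_D$, and
\begin{equation}\label{derived}
{\cal R}^q\nu_*\mu^*{\cal E}={\cal O}(\mathbb E'),\quad
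\text{where $\mathbb E'\to{\cal M}_D$ has fiber
$H^q(C;{\cal O}(\mathbb E|_C))$ at $C$.}
\end{equation}

\section{A Continuous Choice of Cycles}

What remains concerns only the spaces in (\ref{flag-fibration}). The
center of $G$ acts trivially on them, so in studying them we take $G$ to
be the adjoint group. Let
$\mathfrak g_0=\mathfrak k_0\oplus\mathfrak s_0$ be the Cartan
decomposition and $\mathfrak g=\mathfrak k\oplus\mathfrak s$ its
complexification. Recall that $\xi\mapsto\exp(\xi)K_0$ is a
$K_0$--equivariant diffeomorphism $\mathfrak s_0\to G_0/K_0$. The orbit
$S=G_0.C_0\subset{\cal M}_Z$ is connected and consists of cycles in $D$,
so it lies in ${\cal M}_D$.

\m
We use the theorem of Cartan, Iwasawa, Malcev and Mostow
\cite[Chapter XV, Theorem 3.1]{Ho}: {\it in a Lie group with finitely many
components, every compact subgroup lies in a maximal one, the maximal
compact subgroups are conjugate, and the quotient by any of them is
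diffeomorphic to a Euclidean space.} It applies to $G_0$ and to its
isotropy groups on $Z$, since these are open subgroups of real algebraic
groups.

\begin{lem}\label{fixed-cycle}
There are a point $z_0\in D$, a maximal compact subgroup $U_0$ of its
isotropy group $L_0\subset G_0$, and a cycle $C_1\in S$, such that
$z_0\in C_1$ and $U_0$ stabilizes $C_1$.
\end{lem}

\begin{proof}
Let $T_0$ be a maximal torus of $K_0$ and $T\subset K$ its
complexification. By Borel's fixed point theorem, $T$ fixes a point $z_0$
of the projective variety $C_0$. We may assume that $Q=G_{z_0}$. Then $T$
lies in a maximal torus of $Q$, whose Lie algebra
$\mathfrak h\subset\mathfrak q$ is a Cartan subalgebra of $\mathfrak g$
because $Q$ is parabolic. The centralizer of $\mathfrak t_0$ in
$\mathfrak g$ contains $\mathfrak h$, and it is itself a Cartan subalgebra
\cite[Proposition 6.60]{Kn}. Hence it equals $\mathfrak h$.

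Choose a maximal compact subgroup $U_0$ of $L_0=G_0\cap Q$ containing
$T_0$. It is conjugate in $G_0$ to a subgroup of $K_0$, so it fixes a
point $\exp(\xi)K_0$ of $G_0/K_0$, with $\xi\in\mathfrak s_0$.
Consequently it stabilizes the cycle $C_1=\exp(\xi)C_0$. The group
$T_0\subset U_0\cap K_0$ also fixes $\exp(\xi)K_0$, so
${\rm Ad}(t)\xi=\xi$ for all $t\in T_0$. Therefore
$\xi\in\mathfrak h\subset\mathfrak q$, and $z_0=\exp(\xi)z_0\in C_1$.
\end{proof}

\begin{prop}\label{section}
There is a continuous map $\sigma:D\to\nu^{-1}(S)$ with
$\mu\circ\sigma={\rm id}_D$.
\end{prop}

\begin{proof}
By Lemma \ref{fixed-cycle}, the formula $\varphi(gU_0)=(gz_0,gC_1)$
defines a continuous map $\varphi:G_0/U_0\to\nu^{-1}(S)$. The composite
$\mu\circ\varphi$ is the fiber bundle $G_0/U_0\to G_0/L_0=D$, whose fiber
$L_0/U_0$ is a Euclidean space. Every fiber bundle over a manifold with
Euclidean fiber has a continuous section \cite[\S 12.2]{St}. Take such a
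section $\tau$ and put $\sigma=\varphi\circ\tau$.
\end{proof}

\section{Stein Neighborhoods and Injectivity}

Here we use Grauert's theorem on complexifications (\cite[\S 3]{Gr}; see
also \cite[\S 3.5]{Fo}): {\it a closed real analytic submanifold $N$ of a
complex manifold $Y$, with $T_yY=T_yN\oplus iT_yN$ for all $y\in N$, has
a Stein open neighborhood in $Y$.}

\begin{lem}\label{stein}
There is a Stein open set $W$ with $S\subset W\subset{\cal M}_D$.
\end{lem}

\begin{proof}
The groups $G_0$ and $G$, and with them $Z$, $D$, $C_0$, ${\cal M}_D$ and
$S$, are products indexed by the simple ideals of $\mathfrak g_0$. A
product of Stein manifolds is Stein, so we may assume $\mathfrak g_0$
simple. Then the $\mathfrak k$--module $\mathfrak s$ is zero or
irreducible, except in the Hermitian case, where it is the sum of two
inequivalent irreducible modules $\mathfrak s_\pm$ (see
\cite[Chapter VIII]{He}). The Lie algebra $\mathfrak j$ of $J$ contains
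$\mathfrak k$, so it is $\mathfrak g$, $\mathfrak k+\mathfrak s_\pm$ or
$\mathfrak k$.

If $\mathfrak j=\mathfrak g$, then ${\cal M}_Z$ is a point. If
$\mathfrak j=\mathfrak k+\mathfrak s_\pm$, then $J$ is parabolic and
$S\subset G/J$ is the Borel embedding of $G_0/K_0$ in its compact dual.
Thus $S$ is open and biholomorphic to a bounded symmetric domain, hence
Stein. In both cases take $W=S$.

Let $\mathfrak j=\mathfrak k$. The real analytic $G_0$--equivariant map
$\iota:G_0/K_0\to G/J$ has image $S$, and its differential at the base
point is the inclusion of $\mathfrak s_0$ in
$\mathfrak s=\mathfrak s_0\oplus i\mathfrak s_0$. So Grauert's theorem
applies to $S\subset{\cal M}_D$, provided that $\iota$ is injective and
proper. To check this, note that ${\rm Ad}(J)$ preserves $\mathfrak k$
and its Killing orthogonal $\mathfrak s$, and therefore commutes with the
involution $\theta$ that is $+1$ on $\mathfrak k$ and $-1$ on
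$\mathfrak s$. Thus $gJ\mapsto{\rm Ad}(g)\,\theta\,{\rm Ad}(g)^{-1}\theta$
is a well defined continuous map $G/J\to GL(\mathfrak g)$. Its composite
with $\iota$ is $\exp(\xi)K_0\mapsto e^{2\,{\rm ad}\,\xi}$,
$\xi\in\mathfrak s_0$. This is injective and proper, because the
operators ${\rm ad}\,\xi$ are self--adjoint for a fixed inner product on
$\mathfrak g$. Hence so is $\iota$.
\end{proof}

\begin{thm}\label{main}
Let $D$ be a flag domain, $q=\dim_{\mathbb C}C_0$, and let
$\mathbb E\to D$ be a holomorphic vector bundle such that
$H^{q-r}(C;\Omega^r_\mu(\mathbb E)|_C)=0$ for $1\leq r\leq q$ and all
$C\in{\cal M}_D$. Then
${\cal P}:H^q(D;{\cal E})\to
H^0({\cal M}_D;{\cal R}^q\nu_*\mu^*{\cal E})$ is injective.
\end{thm}

\begin{proof}
Apply Proposition \ref{criterion} with the set $W$ of Lemma \ref{stein}
and the section $\sigma$ of Proposition \ref{section}.
\end{proof}

The vanishing assumed here is part of (\ref{negative}). In view of
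(\ref{derived}), we have proved the theorem of \cite{HW2}.

\begin{cor}[Huckleberry--Wolf]
If $\mathbb E\to D$ is a $G_0$--homogeneous holomorphic vector bundle
that satisfies {\rm (\ref{negative})}, then
\begin{equation*}
{\cal P}:H^q(D;{\cal O}(\mathbb E))\to
H^0({\cal M}_D;{\cal O}(\mathbb E'))
\end{equation*}
is injective.
\end{cor}

\begin{remk}
In the non--Hermitian case, \cite{HW2} regards the cycle space as a
domain in the finite cover $G/K$ of $G/J$. Our proof applies equally
under that convention: read $K$ for $J$, and take $C_1$ in Lemma
\ref{fixed-cycle} to be the point $\exp(\xi)K$.
\end{remk}

\end{document}
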